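\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Sharp Poisson Approximation in Total Variation for the Largest
Eigenvalues of Wigner Matrices with Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider real symmetric Wigner matrices whose entries have a smooth even
density with tail index $\alpha\in(0,4)$. For $\alpha\neq1$ we find, up to
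constant factors, the total variation distance between the eigenvalues above a
given level and the Poisson process that describes the largest entries. For
power tails it follows that the laws of the $m$ largest eigenvalues and of the
$m$ largest entries merge in total variation if and only if $m=o(n^\gamma)$,
where $\gamma=\min\{\frac23,\frac{2}{2\alpha+1},\frac{8-2\alpha}{4+\alpha}\}$.
\end{abstract}

\section{Introduction and Formulation of Results.}

This paper answers two questions about the Poisson law for the largest
eigenvalues of heavy-tailed Wigner matrices: how accurate it is, and how many
eigenvalues it describes simultaneously. Throughout,
\begin{equation}\label{wigner}
A=(\xi_{ij})_{1\le i,j\le n},\qquad \xi_{ij}=\xi_{ji},\qquad
\{\xi_{ij}\}_{i\le j}\ \text{ independent copies of a real variable }\xi .
\end{equation}
We write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $A$, with no
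normalization, and we put $G(x)=\Pr(|\xi|>x)$.

For centered entries with light tails the top of the spectrum obeys the law of
Tracy and Widom \cite{TW}. Its universality was first shown by Soshnikov
\cite{So1}, and Lee and Yin \cite{LY} found the exact condition, $x^4G(x)\to0$.
Heavy tails lead to a different picture. Suppose that $G$ is regularly varying
with index $-\alpha$, and let $n^2G(b_n)/2\to1$. Soshnikov \cite{So2} proved for
$0<\alpha<2$ that any fixed number of the largest eigenvalues are asymptotic to
the largest values of $|\xi_{ij}|$. As a result, the positive eigenvalues of
$A/b_n$ converge weakly to the Poisson process with intensity
$\alpha x^{-1-\alpha}$. Biroli, Bouchaud and Potters \cite{BBP} predicted the
same for all $\alpha<4$, which was proved by Auffinger, Ben Arous and P\'ech\'e
\cite{ABP}. The borderline tail $G(x)\sim cx^{-4}$ was treated by Diaconu
\cite{D} and Han \cite{H}, and band matrices by Benaych-Georges and P\'ech\'e
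\cite{BP}. For the bulk of the spectrum we refer to the predictions in
\cite{CB,TBT} and to the theorems in \cite{BG,ALY,ABL}.

The Poisson limit theorems just quoted assert weak convergence for a fixed
number of eigenvalues. We are not aware of published results that give the rate
of convergence, or that control in total variation the joint law of a growing
number of eigenvalues.

A statement in total variation requires some smoothness, since for a discrete
$\xi$ the law of the spectrum is discrete. We assume that $\xi$ has an even,
positive, twice continuously differentiable density $p$, regularly varying at
infinity with index $-1-\alpha$, where $0<\alpha<4$, and that
\begin{equation}\label{hyp}
|xp'(x)|\le Cp(x),\qquad (\log p)''(x)\ge -C .
\end{equation}
The second inequality is needed only for lower bounds. The symmetric stable laws
with $\alpha<2$ and Student's laws are examples. Constants $c,C>0$ depend only on
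$p$, the sign $\asymp$ means equality up to such constants, and $n$ is always
larger than such a constant.

For $t>0$ let $\Xi_t$ be the point configuration formed by the eigenvalues of $A$
in $(t,\infty)$. Let $\Pi_t$ be the Poisson process on $(t,\infty)$ with
intensity $n^2p(x)\,dx$. We put
\[
k=\frac{n^2}{2}G(t),\qquad M_j(t)=\E\bigl[|\xi|^j;\,|\xi|\le t\bigr],\qquad
\delta=\frac{nM_2(t)}{t^2},\qquad
\varepsilon=\sqrt k\,\delta+\frac{k^2}{t}.
\]
Thus $k$ is the mean number of points of $\Pi_t$. The next two theorems contain
our main result.

\begin{theorem}\label{upper}
Let $k\ge1$. If $\alpha\ne1$, then
\[
\dtv(\Xi_t,\Pi_t)\le C\varepsilon .
\]
If $\alpha=1$, then
$\dtv(\Xi_t,\Pi_t)\le C\bigl(k^{3/2}/n+k\,(nM_1(t)/t)^2\bigr)$.
\end{theorem}

\begin{theorem}\label{lower}
There is a constant $k_0$ such that for $\alpha\ne1$ and all $t$ with $k\ge k_0$
\[
\dtv(\Xi_t,\Pi_t)\ge c\min(1,\varepsilon).
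\]
If $\alpha=1$ and $k\ge1$, then $\dtv(\Xi_t,\Pi_t)\ge c\min(1,k^2/t)$.
\end{theorem}

{\bf Remark 1.}
Taking $t=xb_n$ with $x$ fixed, we recover the theorems of \cite{So2,ABP} for our
class of laws. We say that the tail is a \emph{power tail} if
$p(x)\sim c|x|^{-1-\alpha}$. In that case, for fixed $k\ge k_0$ and
$\alpha\neq1$, the distance has exact order $n^{-1}$, $n^{-1}\log n$ or
$n^{1-4/\alpha}$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$.

\medskip
The two terms of $\varepsilon$ have different origins. The first comes from a
change in the mean number of eigenvalues. The second comes from level repulsion
at distances of order one. When the variance $\sigma^2=\E\xi^2$ is finite, the
first term can be removed by the deformation of \cite{BBP,D,H}. Let
$\widetilde\Pi_t$ be the Poisson process formed by those of the numbers
$R+n\sigma^2/R$, $R\in\Pi_{\sigma\sqrt n}$, that exceed $t$.

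\begin{theorem}\label{deformed}
Let the tail be a power tail with $2<\alpha<4$. There is a constant $C_0$ such
that for $t\ge C_0\sqrt n$ and $k\ge1$
\[
\dtv(\Xi_t,\widetilde\Pi_t)\asymp\inf_{\Pi}\dtv(\Xi_t,\Pi)\asymp\min(1,k^2/t),
\]
where the infimum is over all Poisson processes on $(t,\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
Let the tail be a power tail.

a) Let $\alpha\ne1$, let $1\le m=m_n\le n$, and let
$\xi^{(1)}\ge\xi^{(2)}\ge\dots$ be the ordered values of $|\xi_{ij}|$, $i\le j$.
The total variation distance between the laws of $(\lambda_1,\dots,\lambda_m)$
and $(\xi^{(1)},\dots,\xi^{(m)})$ tends to zero if and only if $m=o(n^\gamma)$,
where
\[
\gamma=\frac23\quad(\alpha<1),\qquad
\gamma=\frac{2}{2\alpha+1}\quad(1<\alpha\le3),\qquad
\gamma=\frac{8-2\alpha}{4+\alpha}\quad(3\le\alpha<4).
\]

b) Let $1<\alpha<7/2$ and $k\ge1$. Then $\inf_\Pi\dtv(\Xi_t,\Pi)\to0$ if and only
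if $k=o(n^{2/(2\alpha+1)})$.

c) Let $7/2<\alpha<4$. The configuration of all eigenvalues above $C_0\sqrt n$ is
at distance $\asymp n^{7/2-\alpha}$ from the set of Poisson processes.
\end{corollary}

{\bf Remark 2.}
Part a) gives the exact range of $m$ in which Remark 2 of \cite{So2} holds in
total variation. At $\alpha=1$ the leading correction to the mean number of
eigenvalues vanishes, and our two bounds do not match. For Cauchy entries they
still locate the threshold between $(n/\log n)^{2/3}$ and $n^{2/3}$. We do not
decide whether, for $\alpha<1$, a Poisson process with another intensity remains
accurate beyond $k=n^{2/3}$. Hermitian matrices and non-symmetric entry laws are
not treated here.

\medskip
{\bf Remark 3.}
As in \cite{So2,ABP}, we separate the large entries from the others. In our range
of $k$ the remaining entries can move an eigenvalue past many of its neighbours.
We therefore do not try to show that the displacements are smaller than the
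spacings. Instead we regard the map from the large entries to the large
eigenvalues as a change of variables and estimate its Jacobian. The estimates use
ideas from the theory of random Schr\"odinger operators: spectral averaging
\cite{W}, its combination with interlacing \cite{CGK}, and recursions for moments
of the resolvent \cite{AM}.

\medskip
Sections 2, 3 and 4 contain the proofs of Theorems \ref{upper}, \ref{lower} and
\ref{deformed}. The corollary is deduced at the end of Section 4.

\section{Proof of Theorem 1.1}

We use the following facts about regular variation \cite{BGT}. For each $\eta>0$
and all $x,u\ge1$, the ratio $p(ux)/p(x)$ lies between $c_\eta u^{-1-\alpha-\eta}$
and $C_\eta u^{-1-\alpha+\eta}$ (Potter's bounds). For large $x$ we have
$xp(x)\asymp G(x)$. The ratio $M_j(x)/(x^jG(x))$ has a positive finite limit if
$\alpha<j$ and tends to infinity if $\alpha\ge j$. In particular
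$\delta\ge ck/n$ for $t\ge1$.

Fix a small absolute constant $\theta$ and put $\tau=\theta t/24$. Let $y$ have
the law of $\xi$ conditioned on $|\xi|\le\tau$. Take $r=1$ if $\alpha\le1$, any
$r\in(\frac{2\alpha+1}3,\alpha)$ if $1<\alpha\le2$, and $r=2$ if $\alpha>2$. Put
\[
\omega=(\E|y|^r)^{1/r}/t\asymp M_1(t)/t,\qquad \Gamma=n^{1/r}\omega .
\]
Thus $\omega\asymp k/n^2$ for $\alpha<1$ and $\omega\asymp1/t$ for $\alpha>1$,
and always $\omega\ge ck/n^2$. We shall prove that
\begin{equation}\label{goal}
\dtv(\Xi_t,\Pi_t)\le C(\sqrt k\,\delta+k^2\omega)
\end{equation}
under the assumption
\begin{equation}\label{small}
k\ge1,\quad\text{and}\quad \delta,\ \ k^{3/2}/n,\ \ k^2\omega,\ \
\sqrt k\,\Gamma\,\mathbf 1_{r<2}\quad\text{are sufficiently small.}
\end{equation}
This suffices. Indeed, the theorem is trivial unless its right-hand side is
small. In that case the right-hand side dominates that of (\ref{goal}), and
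(\ref{small}) holds. The only point that is not immediate is the last condition
for $1<\alpha\le2$. There $k^2\le t$ gives $t\ge n^{4/(2\alpha+1)-o(1)}$, so that
$\sqrt k\,\Gamma\le Cn^{1/r}t^{-3/4}\to0$.

Call an entry \emph{large} if $|\xi_{ij}|>\tau$. Let $\cG$ be the graph of large
entries, and let $N$ be its number of edges, loops excluded. The variable $N$ is
binomial, and $\E N^j\le C_jk^j$. Let $Y$ be the matrix obtained from $A$ by
replacing the large entries with zeros. Given $\cG$, the other entries of $Y$ on
and above the diagonal are independent copies of $y$, independent of the large
entries. Let $\cA$ be the event that $\cG$ has no loops, has no component with
three or more edges, and $N\le n^{3/4}$. Let $\cN=\{\|Y\|\le\theta t\}$.

\begin{lemma}\label{events}
$\Pr(\cA^c)\le C(k/n+k^3/n^2)$ and $\Pr(\cN^c\mid\cG)\le n^{-2}$.
\end{lemma}

\begin{proof}
The expected numbers of loops and of connected triples of edges are at most
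$nG(\tau)$ and $Cn^4G(\tau)^3$. The event $N>n^{3/4}$ has exponentially small
probability. This gives the first bound.

Split $Y$ at the level $\beta=tn^{-1/100}$. Since $k\le n^{2/3}$, Potter's bounds
give $n\Pr(|y|>\beta)\le n^{-1/4}$. Hence, except with probability $n^{-9/4}$, no
row has more than $12$ entries above $\beta$ in absolute value. These entries
then form a matrix of norm at most $12\tau=\theta t/2$. To the rest we apply
\cite[Corollary 3.12]{BvH}: a symmetric matrix with independent symmetrically
distributed entries bounded by $\beta$, whose variances sum to at most $S^2$ in
each row, has norm above $3S+u$ with probability at most $ne^{-cu^2/\beta^2}$.
Here $S^2\le2\delta t^2$, and we take $u=\theta t/4$.
\end{proof}

From now on we work on $\cA$. The components of $\cG$ with one or two edges will
be called \emph{single} and \emph{double blocks}. We index them by $a,b,\dots$,
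and there are at most $N$ of them. Let $V_a$ be the vertex set of block $a$, let
$U=\bigcup_aV_a$, and let $V_0$ be the set of remaining vertices. Subscripts
$a,U,0$ indicate the corresponding submatrices, and $\psi^a$ is the restriction
of a vector $\psi$ to $V_a$. A superscript $(a)$ means that the rows and columns
in $V_a$ are deleted.

Let $R_a$ be the Euclidean norm of the one or two large entries of block $a$.
Each block is a star, so
\[
A=Y+\sum_aR_aB_a,\qquad B_a=u_au_a^T-u_a'u_a'^T,
\]
with orthonormal vectors $u_a,u_a'$ supported on $V_a$. Let $\cH$ be the
$\sigma$-field generated by $\cG$ and the $B_a$. Given $\cH$, the $R_a$ are
independent of each other and of $Y$. For a single block the density $q_a$ of
$R_a$ is $2p(R)/G(\tau)$ on $R>\underline R_a=\tau$. For a double block with
entries $R_aw_1,R_aw_2$ it is proportional to $R\,p(Rw_1)p(Rw_2)$ on
$R>\underline R_a=\tau/\min_i|w_i|$. In both cases (\ref{hyp}) gives
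\begin{equation}\label{qa}
|(\log q_a)'(R)|\le C/R,\qquad\text{hence}\qquad q_a(R)\le C/R\le C/t
\qquad(R>\underline R_a).
\end{equation}
We write $\E_R$ for the expectation over the $R_a$ with $\cH$ and $Y$ fixed.

We eliminate the vertices of $V_0$ by a Schur complement. For $|z|\ge t/10$ put
\[
g(z)=(z-Y_{00})^{-1},\qquad \Sigma(z)=Y_{UU}+Y_{U0}\,g(z)\,Y_{0U},
\]
\[
v_{ab}=\frac1t\sup_{|z|\ge t/8}\|\Sigma_{ab}(z)\|,\qquad
X_a=\sum_{b\ne a}v_{ab},\qquad X=\sum_aX_a .
\]
If $\|Y_{00}\|>\theta t$, we set $g=0$. Thus $\|g\|\le20/t$ always. Cauchy's
estimate gives $\|\Sigma_{ab}'(x)\|\le Cv_{ab}$ for $x\ge t/6$. On $\cN$ we also
have $\|\Sigma(z)\|\le2\theta t$ and $0\le-\Sigma'(x)\le\theta$. Put
$F_a(x)=x-R_aB_a-\Sigma_{aa}(x)$, a matrix indexed by $V_a$. On $\cN$, a unit
eigenvector $\psi$ of $A$ with eigenvalue $\lambda\ge t/6$ satisfies
\begin{equation}\label{schur}
F_a(\lambda)\psi^a=\sum_{b\ne a}\Sigma_{ab}(\lambda)\psi^b,\qquad
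\la\psi^U,(1-\Sigma'(\lambda))\psi^U\ra=1 .
\end{equation}

On $\cN$, the lowest eigenvalue of $F_a(x)$, $x\ge t/6$, is within $2\theta t$ of
$x-R_a$ and increases with slope between $1$ and $2$. The other eigenvalues
exceed $t/7$. So if $R_a>t/4$, there is a unique $\mu_a=\mu_a(R_a)>t/6$ at which
$F_a$ is singular, and
\begin{equation}\label{Finv}
|\mu_a-R_a|\le tv_{aa}\le2\theta t,\qquad
\|F_a(x)^{-1}\|\le C/\min(t,|x-\mu_a|).
\end{equation}
Normalize the null vector $w$ by $\la w,F_a'(\mu_a)w\ra=1$. It is within
$O(\theta)$ of $\pm u_a$, and
\begin{equation}\label{muprime}
\mu_a'(R_a)=\la w,B_aw\ra\in[1/2,1].
\end{equation}
Let $\varrho_a(x)$, $x\ge t/3$, be the inverse function of $\mu_a$. We put
$\mu_a=0$ if $R_a\le t/4$.

The number $\mu_a$ is the eigenvalue that block $a$ would create if the other
blocks were deleted. Given $\cH$ and $Y$, the $\mu_a$ are independent. Let
$\Xi_t^0$ be the configuration of those $\mu_a$ that exceed $t$; off $\cA\cap\cN$
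we define it to be empty. Our main task is to compare $\Xi_t$ with $\Xi_t^0$. We
begin with the size of the couplings $v_{ab}$.

For $j\in U$ let $y_j$ be the $j$-th column of $Y_{0U}$. Let $\Lambda_b$ be the
average of $\sum_{j\in V_b}\|g(z)y_j\|_{\ell^r}$ over the circle $|z|=t/10$.

\begin{lemma}\label{moments}
For $a\ne b$,
\[
\E[v_{ab}\mid\cH,Y^{(a)}]\le C\omega(1+\Lambda_b),\qquad
\E[\Lambda_b\mid\cH]\le C\Gamma .
\]
In particular $\E[v_{ab}\mid\cH]\le C\omega$.
\end{lemma}

\begin{proof}
Let $h$ be a vector of independent copies of $y$, and let $w$ be a fixed vector.
Averaging over the signs first and using $r\le2$, we get
\begin{equation}\label{vbe}
\E\Bigl|\sum_lh_lw_l\Bigr|^r\le\E\Bigl(\sum_lh_l^2|w_l|^2\Bigr)^{r/2}
\le(t\omega)^r\|w\|_{\ell^r}^r .
\end{equation}
For $i\in V_a$ and $j\in V_b$ we have $\Sigma_{ij}=Y_{ij}+y_i^Tgy_j$. This
function is analytic for $|z|>\theta t$, including at infinity. Its supremum over
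$|z|\ge t/8$ is therefore at most $C$ times its mean modulus on $|z|=t/10$. Now
(\ref{vbe}) with $h=y_i$ gives the first bound.

For $|z|=t/10$ let $Z_d=\sum_l\E|g_{l1}(z)|^r$, computed for a matrix $Y_{00}$ of
size $d\le n$. If $\|Y_{00}\|\le\theta t$, the same bound holds for its minors,
and $g_{l1}=g_{ll}\sum_{j\ne l}Y_{lj}g^{(l)}_{j1}$ for $l\ne1$. Here $g^{(l)}$ is
the resolvent with row and column $l$ removed. By (\ref{vbe}),
\[
Z_d\le(20/t)^r+(20\Gamma)^rZ_{d-1}.
\]
The number $\Gamma$ is small by (\ref{small}); for $r=2$ note that
$\Gamma^2\le2\delta$. Hence $Z_d\le Ct^{-r}$. One more application of (\ref{vbe})
gives $\E\|gy_j\|_{\ell^r}^r\le Cn\omega^r$, which is the second bound.
\end{proof}

Almost surely the eigenvalues are simple. We denote by $\psi_\lambda$ a unit
eigenvector for $\lambda$.

\begin{lemma}\label{ell}
On $\cN$ the sum $\ell_b=\sum_{\lambda>t/3}\|\psi_\lambda^b\|$ satisfies
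$\ell_b\le\sqrt{3N}$ and $\E_R\ell_b\le C(1+NX_b)$.
\end{lemma}

\begin{proof}
The quadratic form of $A$ is at most $\theta t$ on unit vectors orthogonal to all
$u_a$. So at most $N$ eigenvalues exceed $t/3$. Since
$\sum_\lambda\|\psi_\lambda^b\|^2\le3$, the first bound follows.

If $R_b\le t/4$, then $\|F_b(\lambda)^{-1}\|\le C/t$, and (\ref{schur}) gives
$\ell_b\le CNX_b$. Let $R_b>t/4$. Replacing $\Sigma(\lambda)$ by $\Sigma(\mu_b)$
on the right of (\ref{schur}) causes an error of at most
$CX_b\min(t,|\lambda-\mu_b|)$. By (\ref{Finv}),
\[
\|\psi_\lambda^b\|\le CX_b+\frac{Ce_\lambda}{|\lambda-\mu_b|},\qquad
e_\lambda=\Bigl\|\sum_{a\ne b}\Sigma_{ba}(\mu_b)\psi_\lambda^a\Bigr\| .
\]
Put $\eta=tX_b$. Orthonormality gives $\sum e_\lambda^2\le3\eta^2$. Apply the
Cauchy--Schwarz inequality separately to the terms with $|\lambda-\mu_b|\le\eta$
and to the others. This yields
\[
\ell_b\le CNX_b+C\Bigl(\sum_{\lambda>t/3}
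\min\bigl(1,\eta^2(\lambda-\mu_b)^{-2}\bigr)\Bigr)^{1/2}.
\]
By interlacing, deleting $V_b$ changes the number of eigenvalues in any interval
by at most $3$. The last sum is therefore at most $3$ plus the same sum for
$A^{(b)}$. That matrix does not depend on $R_b$. By (\ref{qa}) and
(\ref{muprime}), the density of $\mu_b$ on $(0,\infty)$ is at most $C/t$. So the
sum has expectation at most $3+CN\eta/t$.
\end{proof}

Next we show that the eigenvectors are concentrated on single sets $V_a$, with an
error that stays small even after summation over all of them. Put
\[
\zeta(\lambda)=\min_a\sum_{b\ne a}\|\psi_\lambda^b\|^2,\qquad
\cL=\sum_{\lambda>t/2}\zeta(\lambda).
\]

\begin{lemma}\label{leak}
$\E[\cL+X;\,\cA\cap\cN]\le Ck^2\omega$.
\end{lemma}

\begin{proof}
The bound for $X$ follows from Lemma \ref{moments}. Let $P$ be the projection
onto the span of the $u_a$. It commutes with $\sum R_aB_a$, and the latter matrix
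is nonpositive on the kernel of $P$. So for $\lambda>t/2$ and
$\psi=\psi_\lambda$,
\begin{equation}\label{mass}
\|(1-P)\psi\|\le\|Y\|/\lambda\le2\theta,\qquad\text{whence}\qquad
\sum_a\la\psi,B_a\psi\ra\ge1/2 .
\end{equation}

Fix $a$, and let $(\nu,\varphi_\nu)$ be the eigenpairs of $A^{(a)}$. By
(\ref{schur}) and the Schur complement formula, $\psi$ agrees on $U\setminus V_a$
with $(\lambda-A^{(a)})^{-1}h$. Here $h^b=\Sigma_{ba}(\lambda)\psi^a$ for
$b\ne a$, and $h$ vanishes on $V_0$. We have $\|h\|\le tX_a$ and
$|\la\varphi_\nu,h\ra|\le c_\nu:=t\sum_{b\ne a}v_{ab}\|\varphi_\nu^b\|$. Hence
$\zeta(\lambda)\le f_a(\lambda)$, where
\[
f_a(x)=\min\Bigl(1,\frac{t^2X_a^2}{(x-t/3)^2}\Bigr)
+\sum_{\nu>t/3}\min\Bigl(1,\frac{c_\nu^2}{(x-\nu)^2}\Bigr)
\]
and a term with $x=\nu$ is read as $1$. This holds for every $a$, so (\ref{mass})
gives
\[
\cL\le2\sum_a\sum_{\lambda>t/2}|\la\psi_\lambda,B_a\psi_\lambda\ra|\,f_a(\lambda).
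\]

The function $f_a$ does not depend on $R_a$, and
$\la\psi_\lambda,B_a\psi_\lambda\ra=\partial\lambda/\partial R_a$. For all but
finitely many $x$, the determinant $\det(x-A)$ is a nonzero polynomial in $R_a$
of degree at most two. Thus the eigenvalues pass through $x$ at most twice as
$R_a$ varies. The area formula and (\ref{qa}) give
\[
\E_R\cL\le\frac Ct\sum_a\E_R\int f_a(x)\,dx
\le CX+C\sum_{a\ne b}v_{ab}\,\E_R\ell_b^{(a)},
\]
where $\ell_b^{(a)}$ is the quantity of Lemma \ref{ell} for the matrix $A^{(a)}$.

That lemma applies to $A^{(a)}$ on the event $\{\|Y^{(a)}\|\le\theta t\}$, which
contains $\cN$. Moreover $\E_R\ell_b^{(a)}$ depends only on $\cH$ and $Y^{(a)}$.
By Lemma \ref{moments} we may thus replace $v_{ab}$ by $C\omega(1+\Lambda_b)$. If
$r=2$, then $\Lambda_b\le C$ on this event. If $r<2$, we use
$\ell_b^{(a)}\le\sqrt{3N}$ in the term containing $\Lambda_b$. We obtain
\[
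\E[\cL;\,\cN\mid\cH]\le
CN^2\omega\bigl(1+N^2\omega+\sqrt N\,\Gamma\,\mathbf 1_{r<2}\bigr).
\]
It remains to average over $N$ and use (\ref{small}).
\end{proof}

\begin{proposition}\label{decouple}
Under (\ref{small}), $\dtv(\Xi_t,\Xi_t^0)\le C(k^2\omega+k/n)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{events} and \ref{leak}, it is enough to fix $\cH$ and $Y$ in
$\cA\cap\cN$ and to bound the conditional distance by $C(\E_R\cL+X)$. Take a
small constant $c_1$ and a large constant $C_1$. Let $\Omega$ be the open set of
vectors $R=(R_a)$ in $\prod_a(\underline R_a,\infty)$ for which
\begin{itemize}
\item the eigenvalues of $A$ are simple and different from $t/2$;
\item $\cL+X<c_1$;
\item each $R_a$ is farther than $C_1tX_a$ from both $\underline R_a$ and
$\varrho_a(t)$.
\end{itemize}
By Markov's inequality and (\ref{qa}), the complement of $\Omega$ has conditional
probability at most $C(\E_R\cL+X)$.

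Let $R\in\Omega$. To each eigenvalue $\lambda>t/2$ assign the block $a$ that
attains the minimum in $\zeta(\lambda)$. By (\ref{mass}), $\psi=\psi_\lambda$ is
close to $\pm u_a$. So different eigenvalues receive different blocks, and we may
write $\lambda=\lambda(a)$ and $\psi=\psi_a$. Since $\|(A-R_a)u_a\|\le\theta t$,
we have $R_a>t/4$. Equation (\ref{schur}) gives $\|F_a(\lambda)\psi^a\|\le tX_a$.
By (\ref{Finv}) and (\ref{muprime}), the number $R_a'=\varrho_a(\lambda(a))$ then
satisfies
\begin{equation}\label{shift}
|R_a'-R_a|\le C_1tX_a .
\end{equation}
This fixes $C_1$.

Let $S=\{a:\mu_a>t\}$. Every $a\in S$ is assigned an eigenvalue. Otherwise the
spectral measure of $u_a$ would have mass at most $\cL$ above $t/2$ and mass
$O(\theta^2)$ below $t/2$, which is impossible. By (\ref{shift}) and the
definition of $\Omega$, the eigenvalues above $t$ are exactly the $\lambda(a)$
with $a\in S$. Define $\Phi(R)_a=R_a'$ for $a\in S$ and $\Phi(R)_a=R_a$
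otherwise. Then
\begin{equation}\label{conj}
\Xi_t(R)=\Xi_t^0(\Phi(R)),\qquad R\in\Omega .
\end{equation}

The map $\Phi$ is smooth, and we claim that it is injective. Suppose that
$\Phi(R)=\Phi(\tilde R)$. Then $R$ and $\tilde R$ have the same set $S$, the same
coordinates outside $S$, and the same eigenvalues $\lambda(a)$, $a\in S$. Hence
\[
0=\la\tilde\psi_a,(A-\tilde A)\psi_a\ra
=\sum_{b\in S}\la\tilde\psi_a,B_b\psi_a\ra(R_b-\tilde R_b),\qquad a\in S .
\]
The diagonal coefficients of this linear system have modulus at least $1/2$. In
each row the moduli of the other coefficients sum to at most $c_1$. So
$R=\tilde R$.

We turn to the Jacobian. Let $a\in S$, $\lambda=\lambda(a)$ and $\psi=\psi_a$.
Let $w$ be the null vector of $\lambda-R_a'B_a-\Sigma_{aa}(\lambda)$, normalized
as in (\ref{muprime}). This matrix maps $\psi^a$ to a vector of norm $O(tX_a)$,
and its nonzero eigenvalues exceed $t/7$. Hence $\psi^a=\varkappa w+O(X_a)$ for a
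scalar $\varkappa$. The second identity in (\ref{schur}) gives
$\la\psi^a,F_a'(\lambda)\psi^a\ra=1+O(\zeta(\lambda)+X_a)$, so
$\varkappa^2=1+O(\zeta(\lambda)+X_a)$. Therefore
\[
\la\psi,B_a\psi\ra=\mu_a'(R_a')+O(\zeta(\lambda)+X_a),\qquad
\sum_{b\ne a}|\la\psi,B_b\psi\ra|\le\zeta(\lambda).
\]
Now $\partial\Phi_a/\partial R_b=\la\psi,B_b\psi\ra/\mu_a'(R_a')$. So the
absolute values of all the entries of $D\Phi-I$ sum to at most $C(\cL+X)$. The
moduli of its eigenvalues obey the same bound, and so
$|\det D\Phi|\ge1-C(\cL+X)$.

Let $q=\prod_aq_a$. On $\Omega$ we have $R_a'>\underline R_a$, so (\ref{qa}) and
(\ref{shift}) give $q(\Phi(R))\ge(1-CX)q(R)$. For any measurable set $\mathcal D$
of configurations, (\ref{conj}) now yields, conditionally on $\cH$ and $Y$,
\[
\Pr(\Xi_t^0\in\mathcal D)\ge
\int_{\Omega\cap\{\Xi_t\in\mathcal D\}}q(\Phi(R))\,|\det D\Phi|\,dR
\ge\Pr(\Xi_t\in\mathcal D)-C(\E_R\cL+X).\qedhere
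\]
\end{proof}

It remains to compare $\Xi_t^0$ with $\Pi_t$. When $k\gg\sqrt n$, many of the
$\mu_a$ have conditional laws far from that of a large entry. The next lemma
shows that this is hard to detect once the labels are forgotten. Related second
moment bounds for permutation mixtures appear in \cite{HN}.

\begin{lemma}\label{perm}
Let $\pi$ be a probability measure. Consider $N$ independent points with laws
$(1+h_a)\pi$, and let $\chi_a=\|h_a\|_{L^2(\pi)}$. The unordered configuration of
these points is within total variation distance $N^{-1/2}\sum_a\chi_a$ of that of
$N$ independent points with law $\pi$.
\end{lemma}

\begin{proof}
Let $L$ be the density of the randomly permuted sample with respect to
$\pi^{\otimes N}$. Let $\bar\chi$ be the mean of the $\chi_a$, and let $e_j$ be
their elementary symmetric polynomials. For a uniform permutation $\varsigma$,
\[
\|L\|_2^2=\E\prod_a(1+\la h_a,h_{\varsigma(a)}\ra)
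\le\E\prod_a(1+\chi_a\chi_{\varsigma(a)})
=\sum_{j=0}^N\binom Nj^{-1}e_j^2\le(1+\bar\chi^2)^N .
\]
The last step is Maclaurin's inequality $e_j\le\binom Nj\bar\chi^j$. The distance
is thus at most $\frac12(e^{N\bar\chi^2}-1)^{1/2}$. This is at most
$\sqrt N\bar\chi$ whenever $\sqrt N\bar\chi\le1$.
\end{proof}

Collapse $[0,t]$ to a single point $*$. Let $\pi$ be the law on
$\{*\}\cup(t,\infty)$ of $|\xi|$ conditioned on $|\xi|>\tau$. Then $\pi(*)\ge c$.
Given $\cH$ and $Y$, we apply Lemma \ref{perm} to the $\mu_a$, together with one
dummy point at $*$ for each double block. This makes exactly $N$ points. A dummy
point has $\chi\le C$.

For a single block $V_a=\{i,j\}$, the equation $\det F_a(x)=0$ gives
\begin{equation}\label{rho}
\varrho_a(x)=\sqrt{(x-\Sigma_{ii}(x))(x-\Sigma_{jj}(x))}
-\operatorname{sgn}(\xi_{ij})\,\Sigma_{ij}(x).
\end{equation}
So $\varrho_a(x)=x+O(tv_{aa})$ and $\varrho_a'(x)=1+O(v_{aa})$ for $x\ge t$. The
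density of $\mu_a$ is $q_a(\varrho_a(x))\varrho_a'(x)$, and (\ref{qa}) gives
\begin{equation}\label{chi}
\chi_a\le Cv_{aa}\le C\Bigl(\frac{\|Y_{aa}\|}t
+\sum_{j\in V_a}\frac{\|y_j\|^2}{t^2}\Bigr).
\end{equation}
Given $\cG$, the right-hand side has expectation at most $C(\omega+\delta)$.

For a double block, Potter's bounds and (\ref{qa}) give, for $R>\underline R_a$,
\[
q_a(R)\le C\underline R_a^{-1}(R/\underline R_a)^{-1-3\alpha/2}
\le Cp(R)/G(\underline R_a).
\]
With (\ref{muprime}) this yields $\chi_a^2\le CG(\tau)/G(\underline R_a)$. Now
$\underline R_a$ is at most $\sqrt2$ times the larger modulus of the two entries.
Also, $G(|\xi|)/G(\tau)$ is uniform on $(0,1)$ given $|\xi|>\tau$. Hence
$\E[\chi_a;\,\cN\mid\cG]\le C$.

Let $Q$ be the number of pairs of adjacent edges of $\cG$. On $\cA$ it is the
number of double blocks, and
\begin{equation}\label{Q}
\E[Q\mid N]=\frac{2N(N-1)}{n+1}.
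\end{equation}
The averaged error in Lemma \ref{perm} is therefore at most
$C(\sqrt k(\omega+\delta)+k^{3/2}/n)$. Finally, $N$ is within distance $Ck/n$ of
a Poisson variable with mean $n^2G(\tau)/2$. A Poisson number of independent
points with this mean and with law $\pi$, restricted to $(t,\infty)$, is $\Pi_t$.
Together with Proposition \ref{decouple} and $k/n\le C\delta$, this proves
(\ref{goal}) and Theorem \ref{upper}. \qed

\section{Proof of Theorem 1.2}

The distance $\dtv(\Xi_t,\Pi_t)$ is nonincreasing in $t$. The quantity
$\varepsilon$ is continuous in $t$, and it tends to zero as $n\to\infty$ with $k$
fixed. So we may assume that $\varepsilon$ is smaller than any given constant.
For $\alpha=1$ we assume this of $k^2/t$ instead. In either case $t$ is large and
$n\le Ct^2$. We treat the two terms of $\varepsilon$ in turn.

Let $I=[3t/2,2t]$, and call a configuration \emph{separated} if its points are
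more than $10$ apart. For $0<\eta\le1$ let $\cE(\eta)$ be the set of
configurations on $(t,\infty)$ of the following form. There is a pair $x\pm h$
with $x\in I$ and $|h|\le\eta$, and the other points together with $x$ are
separated. Such a pair is unique.

\begin{lemma}\label{repulsion}
If $n\le Ct^2$, then
$\Pr(\Xi_t\in\cE(\eta))\le C\eta^2\Pr(\Xi_t\in\cE(1))$.
\end{lemma}

\begin{proof}
Pass to the unordered eigenvalues and the orthogonal matrix of eigenvectors. With
respect to Lebesgue and Haar measure, their density is proportional to the
modulus of the Vandermonde determinant times $\prod_{i\le j}p(A_{ij})$. By
symmetry we may suppose that the pair consists of the first two eigenvalues. Fix
the eigenvectors $\psi_j$, the midpoint $x$, and the other eigenvalues $x_j$.
Then $A=A_0+h(\psi_1\psi_1^T-\psi_2\psi_2^T)$ with $A_0$ fixed. On $[-1,1]$ the
density of $h$ is proportional to
\[
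|h|\,\phi(h)\prod_{j\ge3}\Bigl(1-\frac{h^2}{(x-x_j)^2}\Bigr),\qquad
\phi(h)=\prod_{i\le j}p(A_{ij}).
\]
Every $|x-x_j|$ is at least $10$, and
$\sum_j(x-x_j)^{-2}\le2\sum_{l\ge1}(10l)^{-2}+4n/t^2\le C$. So the product over
$j$ lies in $[c,1]$.

The matrix multiplying $h$ has Hilbert--Schmidt norm $\sqrt2$. By (\ref{hyp}),
$e^{Ch^2}\phi(h)$ is log-convex, hence convex. Its even part is then
nondecreasing in $|h|$. It follows that
$\int_{-\eta}^\eta|h|\phi(h)\,dh\le C\eta^2\int_{-1}^1|h|\phi(h)\,dh$.
Integration over the fixed variables completes the proof.
\end{proof}

\begin{proposition}\label{anypoisson}
Let $k\ge1$ and $n\le Ct^2$. Let $\Pi^*$ be $\Pi_t$, or $\widetilde\Pi_t$ in the
setting of Theorem \ref{deformed}. For every $L$ there is $c_L>0$ with the
following property. If $k^2/t\le c_L$ and $\dtv(\Xi_t,\Pi^*)\le Lk^2/t$, then
$\dtv(\Xi_t,\Pi)\ge c_Lk^2/t$ for every Poisson process $\Pi$ on $(t,\infty)$.
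\end{proposition}

\begin{proof}
The intensity of $\Pi^*$ has density at most $Ck/t$, total mass at most $Ck$, and
mass at least $ck$ on $I$. So $\Pr(\Pi^*\in\cE(1))\le Ck^2/t$, and Lemma
\ref{repulsion} gives
\[
\Pr(\Xi_t\in\cE(\eta))\le C(1+L)\eta^2k^2/t .
\]
We may assume that $\dtv(\Xi_t,\Pi)\le k^2/t$, so that $\dtv(\Pi,\Pi^*)$ is small.
Then the intensity $\varpi$ of $\Pi$ is finite and $\varpi(I)\ge ck$. Moreover,
for every $x\in I$ the configuration $\Pi\cup\{x\}$ is separated with probability
at least $1/2$. Cut $I$ into at most $t/\eta$ intervals $J$ of length at most
$\eta$. Mecke's formula and the Cauchy--Schwarz inequality give
\[
\Pr(\Pi\in\cE(\eta))\ge\frac14\sum_J\varpi(J)^2\ge c\eta k^2/t .
\]
Now take $\eta$ to be a small constant depending on $L$.
\end{proof}

Taking $L=1$ and $\Pi=\Pi^*=\Pi_t$, we conclude that
\begin{equation}\label{low1}
\dtv(\Xi_t,\Pi_t)\ge ck^2/t .
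\end{equation}
This settles the case $\alpha=1$. To obtain the other term of $\varepsilon$ we
count the eigenvalues. The correction to their mean number will be
$\frac12n^3\Delta(t)$, where
\[
\Delta(t)=\Pr(\xi_1^2+\xi_2^2>t^2)-2G(t)
\]
and $\xi_1,\xi_2$ are independent copies of $\xi$. The asymptotics of such
differences is known (see \cite{OW}); we include the short argument.

\begin{lemma}\label{Delta}
If $\alpha\ne1$ and $t$ is large, then $n^3|\Delta(t)|\asymp k\delta$.
\end{lemma}

\begin{proof}
Distinguishing whether one of the squares is at most $t^2/2$, we find
\[
\Delta(t)=2\E\bigl[G(\sqrt{t^2-\xi^2})-G(t);\ \xi^2\le t^2/2\bigr]
+G(t/\sqrt2)^2-2G(t)G(t/\sqrt2).
\]
For $\alpha\ge2$ the first term is of order $G(t)M_2(t)/t^2$ and dominates the
other two. For $\alpha<2$ put $\beta=\alpha/2$. By Potter's bounds and dominated
convergence,
\[
\frac{\Delta(t)}{G(t)^2}\to
2\beta\int_0^{1/2}\frac{(1-s)^{-\beta}-1}{s^{1+\beta}}\,ds+2^{2\beta}-2^{1+\beta}
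=(2\beta-1)\int_0^1\bigl(s(1-s)\bigr)^{-\beta}ds .
\]
To check the last identity, note that for $\beta<0$ both sides equal
$\beta\int_0^1(1-s)^{-\beta}s^{-1-\beta}ds$, by integration by parts. It extends
to $\beta<1$ by analyticity. The limit vanishes only for $\alpha=1$.
\end{proof}

\begin{proposition}\label{count}
If $\alpha\ne1$, $k\ge k_0$ and $\varepsilon$ is small, then
$\dtv(\Xi_t,\Pi_t)\ge c\sqrt k\,\delta-Ck^2\omega$.
\end{proposition}

\begin{proof}
Below, $o(\cdot)$ refers to $n\to\infty$ and is uniform in the admissible $t$. We
have $\delta=o(1)$, because $\delta\le k^{-1/2}$ and $\delta\to0$ for bounded
$k$. We also have $\omega=o(\delta)$. For $\alpha<1$ the ratio is $O(1/n)$, and
for $\alpha>1$ it is at most $Ct/(nM_2(t))\le Ct\sqrt{G(t)}/M_2(t)\to0$.

Put $\kappa=G(t)/G(\tau)$. On $\cA\cap\cN$, given $\cH$ and $Y$, the number of
points of $\Xi_t^0$ is a sum of $N$ independent Bernoulli variables. Call their
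parameters $\kappa_a$, with $\kappa_a=0$ for the dummy points. Off $\cA\cap\cN$
take all $N$ parameters equal to $\kappa$. Let $Z$ be the resulting sum. Let
$Z^*$ be the sum in which the parameters always equal $\kappa$; it is binomial
with parameters $\binom n2$ and $G(t)$. Put $z=e^{i/\sqrt k}$. By Proposition
\ref{decouple},
\begin{equation}\label{char}
\dtv(\Xi_t,\Pi_t)\ge\tfrac12|\E z^Z-\E z^{Z^*}|-C(k^2\omega+\delta).
\end{equation}

Let $D=\sum(\kappa_a-\kappa)$, $D_*=\sum|\kappa_a-\kappa|$ and
$z_0=1+\kappa(z-1)$. Each factor of $\prod(1+\kappa_a(z-1))$ has modulus at most
$1$, so Taylor's formula gives
\begin{equation}\label{taylor}
\E z^Z-\E z^{Z^*}=(z-1)\E[Dz_0^{N-1}]+O(\E D_*^2/k).
\end{equation}
For single blocks, (\ref{chi}) bounds the numbers $|\kappa_a-\kappa|$ by
variables in $[0,1]$ which, given $\cG$, are independent with means $O(\delta)$.
Double blocks contribute at most $2Q$ to $D_*$, and
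$\E Q^2\le C(k^2/n+k^4/n^2)$. Hence
\begin{equation}\label{second}
\E D_*^2+\E(N\delta+Q)^2\le Ck(\delta+k\delta^2).
\end{equation}

We next compute $\E[D\mid\cG]$ on $\cA$. Let $V_a=\{i,j\}$ be a single block, and
put $s_i=\|y_i\|^2/t^2$. On the event $\|Y_{00}\|\le\theta t$ we have
$g(t)-1/t=g(t)Y_{00}/t$. So the expectation of $\|(g(t)-1/t)y_j\|^2$ over that
event is at most $C\delta^2$. Also $\E\|y_i\|^2\le2t^2\delta$ and
$\E|\la y_i,y_j\ra|\le2t^2\delta/\sqrt n$. Therefore
\[
\E\bigl[\|\Sigma_{aa}(t)-t\operatorname{diag}(s_i,s_j)\|;\,\cN\bigm|\cG\bigr]
\le Ct(\omega+\delta^{3/2}+\delta/\sqrt n)=o(t\delta).
\]
By (\ref{rho}), $\kappa_a-\kappa$ thus equals
\[
\bigl(G(t\sqrt{(1-s_i)(1-s_j)})-G(t)\bigr)/G(\tau)
\]
up to an error of mean $o(\delta)$. This function of
$(s_i,s_j)\in[0,\theta^2]^2$ vanishes at the origin and has bounded first and
second derivatives. So it equals the sum of its values at the individual summands
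of $s_i$ and $s_j$, up to $C$ times the sum of the products of two different
summands. The latter sum has mean $O(\delta^2)$. Removing the restriction to
$\cN$ from the former sum costs $O(\sqrt\delta/n)=o(\delta)$, by Lemma
\ref{events} and the Cauchy--Schwarz inequality. The mean contribution of a
single block to $D$ is therefore $d_1+o(\delta)$, where
\[
d_1=\frac{2n}{G(\tau)}\,\E\bigl[G(\sqrt{t^2-\xi^2})-G(t);\ |\xi|\le\tau\bigr]
=O(\delta).
\]
For a double block, $\E[v_{aa};\,\cN\mid\cG]=o(1)$ by the second inequality in
(\ref{chi}). By (\ref{qa}) and (\ref{Finv}), the block and its dummy point
contribute $d_2+o(1)$ on average, where
\[
d_2=\Pr\bigl(\xi_1^2+\xi_2^2>t^2\bigm||\xi_1|,|\xi_2|>\tau\bigr)-2\kappa .
\]
So $\E[D\mid\cG]=Nd_1+Qd_2+o(N\delta+Q)$ on $\cA$.

By Lemma \ref{events}, $\Pr(\cA^c)\le C(\delta+k\delta^2)$. With (\ref{second})
this gives $\E[N\delta+Q;\,\cA^c]\le C\sqrt k(\delta+k\delta^2)$. Now use
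(\ref{Q}) and $\E(N-\bar N)^2\le Ck$, where $\bar N=n^2G(\tau)/2$. We obtain
\[
\E[Dz_0^{N-1}]=\Bigl(\bar Nd_1+\frac{2\bar N^2}{n}d_2\Bigr)\E z_0^{N-1}
+O\bigl(\sqrt k(\delta+k\delta^2)\bigr)+o(k\delta).
\]
The first factor on the right equals $\frac12n^3\Delta(t)$. To see this, write
$\Delta(t)$ as the mean of
$\mathbf 1_{\xi_1^2+\xi_2^2>t^2}-\mathbf 1_{|\xi_1|>t}-\mathbf 1_{|\xi_2|>t}$ and
split according to whether one or both of $|\xi_1|,|\xi_2|$ exceed $\tau$. The
second factor has modulus at least $|\E z^{Z^*}|\ge c$. By Lemma \ref{Delta},
(\ref{char}), (\ref{taylor}) and (\ref{second}),
\[
\dtv(\Xi_t,\Pi_t)\ge
\sqrt k\,\delta\bigl(c-Ck^{-1/2}-C\sqrt k\,\delta-o(1)\bigr)-Ck^2\omega .
\]
The proposition follows for large $k_0$ and small $\varepsilon$.
\end{proof}

For $\alpha>1$ we have $k^2\omega\asymp k^2/t$, so Proposition \ref{count} and
(\ref{low1}) together give the lower bound $c\varepsilon$. For $\alpha<1$ we have
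$k^2/t\le Ck^2\omega\le C(\sqrt k\,\delta)^2$, and Proposition \ref{count} alone
is enough. This proves Theorem \ref{lower}. \qed

\section{Proof of Theorem 1.3}

By monotonicity in $t$ we may assume that $k^2/t$ is small. Here
$t\asymp(n^2/k)^{1/\alpha}$, so $t\le n$, and (\ref{small}) holds if $C_0$ is
large. In view of Proposition \ref{anypoisson}, it suffices to show that
$\dtv(\Xi_t,\widetilde\Pi_t)\le Ck^2/t$.

Let $s(z)$ be the solution of $s=n\sigma^2/(z-s)$ that is analytic for
$|z|>2\sigma\sqrt n$ and vanishes at infinity. For $R>\sigma\sqrt n$, the relation
$x=R+n\sigma^2/R$ is equivalent to $R=x-s(x)$. We repeat the last step of
Section 2, taking for $\pi$ the law of $|\xi|+n\sigma^2/|\xi|$ given
$|\xi|>\tau$, with $[0,t]$ collapsed to $*$. The error in Proposition
\ref{decouple}, the contribution of double blocks and dummy points, and the error
in the law of $N$ are all $O(k^2/t)$. For a single block, (\ref{rho}) now gives
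\[
\chi_a\le\frac Ct\sup_{|z|\ge t/8}\|\Sigma_{aa}(z)-s(z)\| .
\]
We claim that on $\cA$, for $|z|=t/10$,
\begin{equation}\label{selfenergy}
\E\bigl[\|\Sigma_{aa}(z)-s(z)\|;\,\cN\bigm|\cH\bigr]\le C(k+N).
\end{equation}
By Cauchy's formula and Lemma \ref{perm}, the single blocks then contribute at
most $Ck^{3/2}/t$, which is enough.

In the proof of (\ref{selfenergy}), expectations are conditional on $\cH$ and
restricted to $\cN$. Put $T=\sigma^2\tr g(z)$. By (\ref{vbe}) and
$\|g\|\le20/t$, both $y_i^Tgy_j$ for $i\ne j$ and the off-diagonal part of
$y_i^Tgy_i$ have mean modulus at most $C\sqrt n/t\le C$. In the diagonal part we
truncate the coordinates of $y_i$ at $n^{1/\alpha}\le\tau$. This gives
\begin{equation}\label{quad}
\E|y_i^Tgy_i-T|\le C+\frac Ct\Bigl(\sqrt{nM_4(n^{1/\alpha})}
+n\int_{|x|>n^{1/\alpha}}x^2p(x)\,dx\Bigr)
\le C+\frac{Cn^{2/\alpha}}t\le Ck .
\end{equation}
As $\E\|Y_{aa}\|\le C$, it remains to compare $T$ with $s$.

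The same estimate applies to a row $h_l$ of $Y_{00}$ without its diagonal entry
and to the corresponding resolvent $g^{(l)}$. On $\cN$ we have
\[
g_{ll}=(z-Y_{ll}-h_l^Tg^{(l)}h_l)^{-1},\qquad
|\tr g-\tr g^{(l)}|\le C/t,\qquad |T|+|s|\le Cn/t\le t/100 .
\]
Hence $\E|g_{ll}-(z-T)^{-1}|\le Ck/t^2$. Summing over $l\in V_0$ and using
$n-|V_0|\le2N$, we get
\[
\E\Bigl|T-\frac{n\sigma^2}{z-T}\Bigr|\le C(k+N).
\]
For large $C_0$ the map $u\mapsto n\sigma^2/(z-u)$ has Lipschitz constant at most
$1/2$ on $|u|\le t/100$, and it fixes $s$. So $\E|T-s|\le C(k+N)$. This proves
(\ref{selfenergy}) and Theorem \ref{deformed}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For a power tail and $t\ge2$ we have $k^2/t\asymp k^{2+1/\alpha}n^{-2/\alpha}$.
The order of $\sqrt k\,\delta$ is $k^{3/2}/n$, $k^{3/2}(\log t)/n$ or
$k^{1/2+2/\alpha}n^{1-4/\alpha}$, according as $\alpha<2$, $\alpha=2$ or
$\alpha>2$. So $\varepsilon\to0$ exactly when $k=o(n^\gamma)$.

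a) The values $|\xi_{ij}|>t$ form a configuration within distance $Ck/n$ of
$\Pi_t$. If $m=o(n^\gamma)$, choose $t$ so that $k\to\infty$, $k\ge2m$ and
$k=o(n^\gamma)$. Then $\Pi_t$ has at least $m$ points with probability tending to
one, and Theorem \ref{upper} applies.

Conversely, let $m\ge cn^\gamma$ along a subsequence, and choose $t$ so that
$k=\min(m/2,n^\gamma)$. With probability tending to one, $\xi^{(m)}\le t$. If the
laws of the two vectors merged, we would get $\dtv(\Xi_t,\Pi_t)\to0$, contrary to
Theorem \ref{lower}.

b) For $1<\alpha\le2$, the bound $k^2\le t$ implies $\sqrt k\,\delta\to0$. So
sufficiency follows from Theorem \ref{upper}. For necessity, apply Proposition
\ref{anypoisson} at the level where $k^2/t$ equals a small constant, and use
monotonicity in $t$. For $2<\alpha<7/2$, the bound $k^2\le t$ implies
$t/\sqrt n\to\infty$, and both directions follow from Theorem \ref{deformed} and
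monotonicity.

c) This is Theorem \ref{deformed} at $t=C_0\sqrt n$.
\end{proof}

\end{document}
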